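\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
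\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title[Minimizers of the local $\delta$-invariant]{On the existence and finite generation of minimizers of the local $\delta$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x\in(X,\Delta)$ be a klt singularity with an action of a possibly trivial torus, and let $\nu_0$ be an invariant valuation centered at $x$ with finite log discrepancy. We show that, over an uncountable algebraically closed field, $\delta(X,\Delta;\nu_0)$ is computed by a prime divisor of plt type over an \'etale neighborhood of $x$, and over $X$ itself for a log Fano cone. Every minimizer is quasi-monomial and has a finitely generated graded ring. Uncountability is necessary: over each countable algebraically closed field of characteristic zero, we construct a log Fano cone and a valuation $\nu_0$ with no minimizer.
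\end{abstract}

\maketitle

\section{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic zero.

\smallskip

Many invariants of singularities and Fano varieties are infima over valuations. Minimizers were constructed in \cite{JM12} for log canonical thresholds of graded sequences, in \cite{Blu18} for the normalized volume, and in \cite{BJ20} for the global $\alpha$- and $\delta$-invariants. The last two papers assume that $k$ is uncountable, and this assumption was removed in \cite{Xu20} and \cite{KL26}, respectively. To obtain a degeneration from a minimizer, one also needs finite generation. This is proved in \cite{LXZ22} for $n$-dimensional log Fano pairs with $\delta<\frac{n+1}{n}$, and in \cite{XZ25} for the normalized volume.

\smallskip

We study these problems for the local $\delta$-invariant of \cite{XZ21}, in its equivariant form
$$\delta(X,\Delta;\nu_0)=\inf_{\nu\in\Val^{\T,*}_{X,\ni x}}\frac{A_{X,\Delta}(\nu)}{S(\nu_0;\nu)}.$$
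Here $\nu$ runs over the $\T$-invariant valuations of finite log discrepancy whose center specializes to $x$. When $X$ is a log Fano cone and $\nu_0$ comes from a Reeb vector, existence and finite generation are due to Huang \cite{Hua22}; see also \cite{Wan25}. For an arbitrary invariant $\nu_0$ on a log Fano cone, Kim \cite[Theorem 1.1]{Kim26} proved that a quasi-monomial minimizer exists if $k$ is uncountable. Kim also showed that a general klt germ may have no minimizer, asked whether one exists after henselization, and asked whether minimizers on cones are finitely generated \cite[Example 4.2, Questions 4.3 and 4.4]{Kim26}. The case of countable fields was left open \cite[Remark 3.7]{Kim26}.

\smallskip

Our main theorem removes the cone hypothesis, produces a divisorial minimizer, and proves finite generation for all minimizers. The terminology is explained in Section \ref{sec:pre}.

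\begin{theorem}\label{main}
Let $x\in(X=\Spec R,\Delta)$ be a klt singularity over $k$. Let $\T$ be a torus, possibly trivial, acting on $(X,\Delta)$ and fixing $x$, and let $\nu_0\in\Val^{\T,*}_{X,x}$.
\begin{itemize}
\item[(1)] Suppose that $k$ is uncountable. Then there are an equivariant \'etale neighborhood $x'\in(X',\Delta')$ and an invariant prime divisor $E$ of plt type over $X'$, whose center contains $x'$, such that
$$\frac{A_{X',\Delta'}(E)}{S(\nu_0;\ord_E)}=\delta(X',\Delta';\nu_0)=\delta(X,\Delta;\nu_0).$$
For a log Fano cone singularity, $X'=X$.
\item[(2)] For any $k$, every minimizer $\nu$ of $\delta(X,\Delta;\nu_0)$ is quasi-monomial and is a limit of divisorial minimizers of plt type. Moreover, $\gr_\nu\cO(U)$ is a finitely generated $k$-algebra for some invariant affine neighborhood $U$ of $x$. For a log Fano cone singularity, $U=X$.
\end{itemize}
\end{theorem}

Part (1) with trivial $\T$ answers the question on henselizations over uncountable fields, and part (2) answers the question on finite generation. Kim's example shows that the \'etale neighborhood is needed. In contrast with \cite{Xu20,KL26}, the hypothesis on the field is needed too, already for cones.

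\begin{theorem}\label{countable}
Suppose that $k$ is countable. Let $X=\A^5$ and $\Delta=\frac12(x_1x_2=x_3^2)$, and let $\T=\mathbb G_m$ act with weights $(1,1,1,6,6)$. There is $\nu_0\in\Val^{\T,*}_{X,0}$ such that $\delta(X,\Delta;\nu_0)$ has no minimizer.
\end{theorem}

Thus the conclusion of \cite[Theorem 1.1]{Kim26} holds over $k$ if and only if $k$ is uncountable.

\smallskip

For Theorem \ref{main}(2), we follow the method of special complements of \cite{LXZ22,XZ25} and conclude with a theorem of Chen \cite{Che25}. The inputs needed for a general $\nu_0$ and a non-closed center are Theorem \ref{uniform} and Lemma \ref{absorb}. For Theorem \ref{main}(1), we choose a minimizing sequence of lc places of bounded complements, as in \cite{Xu20,BLX22}. A generic limit, as in \cite{dFM09,BJ20,Kim26}, gives a quasi-monomial valuation on a completion of $X$. The main point is to algebraize it. Popescu's theorem realizes the completion as a formal slice of a smooth $X$-scheme, and we show that $S$ does not decrease when we pass to a very general algebraic slice.

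\smallskip

Section \ref{sec:pre} fixes notation and lists the results we quote. Section \ref{sec:main} proves Theorem \ref{main}. Section \ref{sec:q} proves Theorem \ref{countable} and records what remains open.

\section{Preliminaries}\label{sec:pre}
We use the language of \cite{KM98}. Boundaries are $\Q$-divisors and log resolutions are projective. We write $D\vee D'$ for the coefficientwise maximum of two divisors. Fix a klt singularity $x\in(X=\Spec R,\Delta)$ of dimension $n$, where $x$ is a closed point with ideal $\fm$, and put $A:=A_{X,\Delta}$.

\subsection{Valuations}
Let $\Val_{X,x}$ (resp.\ $\Val_{X,\ni x}$) be the set of nontrivial real valuations whose center is $x$ (resp.\ specializes to $x$). A superscript $*$ imposes $A(\nu)<\infty$. We put
$$\fa_\lambda(\nu):=\{f\in R\mid\nu(f)\ge\lambda\},\qquad \gr_\nu R:=\bigoplus_\lambda\fa_\lambda(\nu)/\fa_{>\lambda}(\nu).$$
Inequalities between valuations are understood on $R$. Izumi's inequality \cite[Proposition 7.45]{Xu25} gives a constant $C$ such that
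\begin{equation}\label{izumi}
\nu(f)\le CA(\nu)\ord_x(f)\qquad(\nu\in\Val^*_{X,\ni x},\ f\in R).
\end{equation}
Given a log smooth model $(Y,E_1+\dots+E_r)$ and a component of $\bigcap E_i$, we write $\nu_\beta$ for the monomial valuation with weights $\beta\in\R^r_{\ge0}$. The function $\beta\mapsto A(\nu_\beta)$ is linear. For $0\ne f\in R$, the function $\beta\mapsto\nu_\beta(f)$ is a minimum of finitely many linear forms with coefficients in $\Z_{\ge0}$. Quasi-monomial valuations are the same as Abhyankar valuations, so they restrict to quasi-monomial or trivial valuations on subfields. See \cite{JM12}.

\smallskip

A prime divisor $E$ over $X$ whose center contains $x$ is \emph{of plt type} if, after shrinking $X$ around $x$, it lies on a projective birational model $\rho:Y\to X$ with no exceptional divisor other than possibly $E$, such that $-E$ is $\rho$-ample and $(Y,\rho^{-1}_*\Delta\vee E)$ is plt.

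\subsection{Torus actions}
Let a torus $\T$ act on $(X,\Delta)$ and fix $x$. Write $R=\bigoplus_\chi R_\chi$ for the weight decomposition. A valuation is \emph{invariant} if its valuation ideals are homogeneous, and a superscript $\T$ imposes this condition. Lc places of invariant lc pairs are invariant, since they are monomial on an equivariant log resolution.

\smallskip

Put $Z:=\Spec R_0$ and $\fn:=\fm\cap R_0$. An \emph{equivariant \'etale neighborhood} is $X'=X\times_ZZ'$, where $Z'$ is a connected affine \'etale neighborhood of $\fn\in Z$. The singularity is a \emph{log Fano cone} if $\T$ acts effectively and every orbit closure contains $x$. In this case $R_0=k$, and $X$ is the only invariant open neighborhood of $x$.

\subsection{Local $S$-invariant}
Fix $\nu_0\in\Val^{\T,*}_{X,x}$, and put $\fq_m:=\fa_m(\nu_0)$.

\begin{definition}[{cf.\ \cite{XZ21,Kim26}}]
For $\nu\in\Val^*_{X,\ni x}$ and $m\in\Z_{>0}$, put
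$$\ell_m(\lambda):=\ell\left(\frac{\fa_\lambda(\nu)+\fq_m}{\fq_m}\right),\qquad c_m:=\frac{(n+1)!\,A(\nu_0)}{n\vol(\nu_0)\,m^{n+1}},$$
and
$$S(\nu)=S(\nu_0;\nu):=c_1\int_0^\infty\limsup_{m\to\infty}\frac{\ell_m(mt)}{m^n}\,dt,\qquad S_m(\nu):=c_m\int_0^\infty\ell_m(\lambda)\,d\lambda.$$
An \emph{$m$-basis type divisor} is $D=c_m\sum\dv f_j$, where the $f_j\in R$ are homogeneous and give a basis of $R/\fq_m$. Let $\delta_m$ be the infimum of $\lct_x(D):=\lct_x(X,\Delta;D)$ over all such $D$.
\end{definition}

By \cite[Lemma 2.2]{Kim26}, this $S$ agrees with the one in that paper. We abbreviate $\delta:=\delta(X,\Delta;\nu_0)$. By \eqref{izumi} and $S(\nu_0)=A(\nu_0)$, we have $0<\delta\le1$.

If $\nu$ is invariant, then $S_m(\nu)=\max_D\nu(D)$. The maximum is attained when the $f_j$ lift a homogeneous basis of
$$\gr_\nu(R/\fq_m):=\bigoplus_\lambda(\fa_\lambda(\nu)+\fq_m)/(\fa_{>\lambda}(\nu)+\fq_m)$$
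to elements of the corresponding ideals $\fa_\lambda(\nu)$. We call such a basis \emph{compatible} with $\nu$. Since $\lct_x(D)$ is computed by an invariant divisor,
\begin{equation}\label{deltam}
\delta_m=\inf_{\nu\in\Val^{\T,*}_{X,\ni x}}A(\nu)/S_m(\nu).
\end{equation}

\subsection{Results from birational geometry}
We use Nadel vanishing, adjoint ideals, and the restriction and subadditivity theorems for multiplier ideals \cite[Chapter 9]{Laz04}. We also use the inequality (cf.\ \cite[Lemma 3.14]{BLXZ25})
\begin{equation}\label{sum}
\lct_x(\fa)\le\lct_x(\fa+\fm^c)\le\lct_x(\fa)+\lct_x(\fm)/c,
\end{equation}
and the following theorems.

\begin{itemize}
\item[(A)] \cite{BCHM10} A $\Q$-factorial klt pair that is projective and birational over a variety has an MMP ending with a good minimal model. Any finite set of exceptional divisors of log discrepancy at most $1$ over a klt pair is the set of exceptional divisors of a projective $\Q$-factorial model. This model is of Fano type over the base, so every divisor on it has an MMP that makes it semiample.
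\item[(B)] \cite[Theorem 1.1]{HMX14} Given $n$ and a finite set $I\subseteq[0,1]$, there is $\eta_0\in(0,1)$ with the following property. If $Y$ is $\Q$-factorial of dimension $n$, $B$ has coefficients in $I$, $F$ is reduced, and $(Y,B+(1-\eta_0)F)$ is lc, then $(Y,B+F)$ is lc.
\item[(C)] \cite[Theorem 1.8]{Bir19} Given $n$ and a finite set $I\subseteq[0,1]\cap\Q$, there is $N$ with the following property. If $(Y,B)$ is lc of dimension $n$ with coefficients in $I$, $Y$ is of Fano type over $X$, and $-(K_Y+B)$ is nef over $X$, then over a neighborhood of $x$ there is an lc pair $(Y,B^+)$ with $B^+\ge B$ and $N(K_Y+B^+)\sim0$.
\item[(D)] \cite[Theorem 1.1]{Xu20} A finite log canonical threshold of a graded sequence of ideals on a klt pair is computed by a quasi-monomial valuation.
\item[(E)] A special case of \cite[Theorem 1.1]{Che25}. Let $Y$ be $\Q$-factorial, and projective and birational over $X$. Suppose that $(Y,D)$ is dlt, $-(K_Y+D)$ is ample over $X$, and the components $F_i$ of $\floor D$ have irreducible intersection. Then $\gr_\nu R$ is finitely generated for every $\nu$ that is monomial with positive weights along $\bigcap F_i$.
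\item[(F)] \cite{Pop86} A regular homomorphism of noetherian rings is a filtered colimit of smooth homomorphisms.
\end{itemize}

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{Uniform approximation}
We first compare $S$ with $S_m$ using Okounkov bodies \cite{LM09}. For related global estimates, see \cite{BJ20,JRT24}. A different approximation of the local $S$-invariant is given in \cite[Theorem 3.2]{Kim26}.

\begin{theorem}\label{uniform}
There is a constant $C$ such that $|S_m(\nu)-S(\nu)|\le CA(\nu)/m$ for all $m\ge1$ and all $\nu\in\Val^*_{X,\ni x}$.
\end{theorem}

\begin{proof}
Normalize $A(\nu)=1$. All constants below are independent of $\nu$. Choose a resolution $\pi:Y\to X$ and a flag $Y=Y_0\supset Y_1\supset\dots\supset Y_n$ of smooth subvarieties with $\pi(Y_1)=x$. Let $\omega=(\omega_1,\dots,\omega_n)$ be the flag valuation. For $0\neq f\in R$, the effective divisor $(\pi^*\dv f-\omega_1(f)Y_1)|_{Y_1}$ has class $-\omega_1(f)Y_1|_{Y_1}$. Taking degrees successively on the projective varieties $Y_j$ shows that $\omega_j(f)=O(\omega_1(f))$.

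For $a,b\ge0$, put $I(a,b):=\fa_a(\nu_0)\cap\fa_b(\nu)$. Let $\Omega(a,b)$ be the convex hull of the points $\omega(f)/q$ with $q\in\Z_{>0}$ and $0\ne f\in I(qa,qb)$. Each rational point of $\Omega(a,b)$ is of this form, and $\Omega(ma,mb)=m\Omega(a,b)$. We claim that there are fixed $u_0\in\Z^n$ and $c>0$ such that
\begin{equation}\label{lattice}
(\Omega(a,b+c)\cap\Z^n)+u_0\subseteq\omega(I(a,b)\setminus0)\subseteq\Omega(a,b)\cap\Z^n.
\end{equation}

Only the first inclusion needs proof. Let $D_0=\frac1q\pi^*\dv f$, where $f\in I(qa,q(b+c))$ and $\omega(D_0)=(u_1,\dots,u_n)$ is integral. Fix a divisor $L_0$ on $Y$ such that each $L_0|_{Y_{j-1}}-K_{Y_{j-1}}-Y_j$ is ample. Define
$$D_j:=(D_{j-1}-u_jY_j)|_{Y_j},\qquad L_j:=(L_{j-1}-u_jY_j)|_{Y_j}.$$
Then $L_j-D_j\sim_\Q L_0|_{Y_j}$. Twist the adjoint ideal sequence of $Y_j\subset Y_{j-1}$ and $D_{j-1}-u_jY_j$ by $L_{j-1}-u_jY_j$. By Nadel vanishing, every section of $\cO(L_j)\otimes\cJ(D_j)$ lifts to a section of
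$$\cO(L_{j-1}-u_jY_j)\otimes\cJ(D_{j-1}-u_jY_j)=\cO(L_{j-1})\otimes\cJ(D_{j-1}).$$
Starting at the point $Y_n$, we obtain a section $s$ of $\cO(L_0)\otimes\cJ(D_0)$ with $\omega(s)=\omega(D_0)$. Every valuation $\mu$ on $Y$ satisfies $\mu(s)\ge\mu(D_0)-A_Y(\mu)$. As $\pi$ is birational and $X$ is affine, we can fix a nonzero section $s_0$ of $\cO(-L_0)$ with $\nu_0(s_0)\ge A_Y(\nu_0)$. By \eqref{izumi}, $A_Y(\nu)\le c$ for a fixed $c$. Thus $ss_0\in I(a,b)$, which proves \eqref{lattice} with $u_0=\omega(s_0)$.

\smallskip

By \eqref{izumi}, there is $C_1$ with $\omega_1\le C_1\nu_0$ and $\nu\le C_1\nu_0$. For $a\in\{0,1\}$, let $V_a(t)$ be the volume of $\Omega(a,t)\cap\{u_1<C_1\}$. It is nonincreasing in $t$ and uniformly bounded. Let $P_a(t)$ be the number of points of $\omega(I(ma,mt)\setminus0)$ with $u_1<C_1m$. Since $\omega$ has one-dimensional leaves,
$$\ell_m(mt)=\ell\bigl(I(0,mt)/I(m,mt)\bigr)=P_0(t)-P_1(t),$$
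and this vanishes for $t\ge C_1$. For a convex set in a box of side $O(m)$, the number of lattice points differs from the volume by $O(m^{n-1})$. Hence \eqref{lattice} gives
$$V_a(t+c/m)-O(1/m)\le m^{-n}P_a(t)\le V_a(t)+O(1/m).$$
So $m^{-n}\ell_m(mt)\to V_0(t)-V_1(t)$ for almost all $t$. Integrating these inequalities over $[0,C_1]$ proves the theorem.
\end{proof}

On an equivariant \'etale neighborhood $X'=\Spec R'$, the valuation $\nu_0$ has a unique extension centered at $x'$. It has the same log discrepancy, and its valuation ideals are the $\fq_mR'$ (cf.\ \cite[Lemma 2.3]{Kim26}).

\begin{corollary}\label{etale}
We have $\delta_m\to\delta$, and $\delta(X',\Delta';\nu_0)=\delta$ for every equivariant \'etale neighborhood.
\end{corollary}

\begin{proof}
The first assertion follows from \eqref{deltam} and Theorem \ref{uniform}. Homogeneous elements of $R'$ can be approximated to any order at $x'$ by homogeneous elements of $R$. By \eqref{sum}, $\delta_m$ is therefore the same on $X$ and $X'$.
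\end{proof}

\subsection{Finite generation}
We prove Theorem \ref{main}(2) after three lemmas.

\begin{lemma}\label{monomials}
Let $\mu\in\Val_{X,\ni x}$ be quasi-monomial and $0\ne g\in R$. There are $h_1,\dots,h_n\in R$ and $c>0$ with the following property. For every $m$, the elements
$$g^{\floor{cm}}h_1^{e_1}\cdots h_n^{e_n}\qquad(e\in\Z^n_{\ge0},\ |e|\le cm)$$
are linearly independent. If $f$ is a nonzero linear combination of them, then $\mu(f)$ is the least value of its terms, and $f\notin\fa_{>\mu(f)}(\mu)+\fq_m$.
\end{lemma}

\begin{proof}
On a log smooth model defining $\mu$, choose a closed point $y$ over $x$ in the closure of the center. In suitable coordinates at $y$, the valuation $\mu$ is monomial with nonnegative weights. Order exponents by weight and then lexicographically, and let $\operatorname{in}(f)$ be the least exponent in the expansion of $f$. The model is birational to $X$, so there are $h_i\in R$ with linearly independent $\operatorname{in}(h_i)$.

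The listed elements then have distinct initial exponents, of total degree $O(cm)$. Adding an element of $\fa_{>\mu(f)}(\mu)$ does not change $\operatorname{in}(f)$. By \eqref{izumi}, every exponent of an element of $\fq_m$ has total degree at least $m/(CA(\nu_0))$. It suffices to take $c$ small.
\end{proof}

\begin{lemma}\label{absorb}
\hfill
\begin{itemize}
\item[(1)] Let $\nu\in\Val^\T_{X,\ni x}$ be quasi-monomial, and let $0\ne g\in R$ be homogeneous. There is $\varepsilon>0$ such that, for $m\gg0$, some $m$-basis type divisor $D_m$ satisfies $\nu(D_m)=S_m(\nu)$ and $D_m\ge\varepsilon\dv g$.
\item[(2)] If $\nu\le\nu'$ are distinct elements of $\Val^*_{X,\ni x}$, then $S(\nu)<S(\nu')$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{monomials}, the initial form of $g^{\floor{cm}}$ generates an ideal of $\gr_\nu(R/\fq_m)$ of dimension at least $c'm^n$, for a fixed $c'>0$. Extend a homogeneous basis of this ideal to a homogeneous basis of $\gr_\nu(R/\fq_m)$, and lift it. We get a compatible basis with at least $c'm^n$ members divisible by $g^{\floor{cm}}$. Since $c_m=c_1m^{-n-1}$, the claim follows.

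\smallskip

(2) Choose $g\in R$ with $\nu(g)<\nu'(g)$. We first find a divisorial valuation $\mu\ge\nu$, with the same center on $X$, such that $\mu(g)<\nu'(g)$. Let $\fb_\bullet$ be the valuation ideals of $\nu$ in the local ring of its center on a resolution $Y$. Put $J:=\cJ(\fb_\bullet^l)$ for $l\gg0$. As in \cite{ELS03}, we have $\nu(J)\ge l-A_Y(\nu)$, and subadditivity gives $\fb_{ql}\subseteq J^q$ for all $q$. Some Rees valuation $\mu$ of $J$ satisfies $\mu(g)/\mu(J)\le\nu(g)/\nu(J)$. Scale it so that $\mu(J)=l$. Then $\mu\ge\nu$ and $\mu(g)\le l\nu(g)/(l-A_Y(\nu))<\nu'(g)$.

Apply Lemma \ref{monomials} to $\mu$ and $g$. Put $j:=\floor{cm}$ and $\gamma:=\nu'(g)-\mu(g)$. Let $W$ be the span of the listed elements with $\mu(h^e)\le j\gamma/2$. Then $\dim W\ge c'm^n$ for a fixed $c'>0$ and $m\gg0$. For $j\mu(g)+j\gamma/2<\lambda\le j\nu'(g)$, we have
$$W\subseteq\fa_\lambda(\nu'),\qquad W\cap(\fa_\lambda(\nu)+\fq_m)\subseteq W\cap(\fa_\lambda(\mu)+\fq_m)=0.$$
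Thus $S_m(\nu')-S_m(\nu)\ge c_mc'm^nj\gamma/2$, which has a positive limit.
\end{proof}

The next argument is modeled on \cite[Section 3]{LXZ22}.

\begin{lemma}\label{complement}
Let $\nu$ be a quasi-monomial minimizer, and let $0\ne g\in R$ be homogeneous. Near $x$, there are $\varepsilon>0$ and a $\Q$-Cartier $\Q$-divisor $\Gamma\ge\varepsilon\dv g$ such that $(X,\Delta+\Gamma)$ is lc and has $\nu$ as an lc place.
\end{lemma}

\begin{proof}
Multiply the divisors of Lemma \ref{absorb}(1) by numbers slightly less than $\delta_m$, and use $\delta_mS_m(\nu)\to A(\nu)$. We find a rational $\varepsilon>0$ such that $\Delta_1:=\Delta+\varepsilon\dv g$ has the following property: there are $\Q$-Cartier $\Q$-divisors $D\ge0$ with $(X,\Delta_1+D)$ klt near $x$ and $A_{X,\Delta_1+D}(\nu)$ arbitrarily small. Let $\eta_0$ be given by (B) for the coefficients of $\Delta_1$.

Write $\nu=\nu_\alpha$, where $\alpha\in\R^r_{>0}$ has $\Q$-linearly independent coordinates, and fix $0<\eta\ll1$. By Diophantine approximation \cite[Lemma 2.7]{LX18}, $\alpha$ lies in the cone spanned by finitely many $\beta_j\in\Z^r_{>0}$ satisfying $(q_j-\eta)\alpha\le\beta_j\le(q_j+\eta)\alpha$ for some $q_j>\eta$. Then
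$$A_{X,\Delta_1+D}(\nu_{\beta_j})\le(q_j-\eta)A_{X,\Delta_1+D}(\nu)+2\eta A(\nu).$$
Choosing first $\eta$ and then $D$, we make the right side less than $\eta_0$. Each $\nu_{\beta_j}$ is a positive integer multiple of some $\ord_{F_j}$, so $A_{X,\Delta_1+D}(F_j)<\eta_0$.

Shrink $X$, and extract the exceptional $F_j$ by $\rho:Y\to X$ as in (A). Let $F$ be the reduced sum of all the $F_j$, and write $\rho^{-1}_*\Delta_1\vee F=B+F$. Run a $-(K_Y+B+F)$-MMP over $X$, ending with $Y'$. The crepant pullback of $\Delta_1+D$ to $Y'$ is at least $B'+(1-\eta_0)F'$. By (B), the pair $(Y',B'+F')$ is lc. Add a general effective $\Q$-divisor in the semiample class $-(K_{Y'}+B'+F')$. The resulting lc pair is crepant to a pair $(X,\Delta+\Gamma)$. Its crepant boundary on $Y$ is at least $B+F$, since the MMP is $-(K_Y+B+F)$-nonpositive.

Hence $\Gamma\ge\varepsilon\dv g$, and all $F_j$ are lc places. The function $\beta\mapsto A_{X,\Delta+\Gamma}(\nu_\beta)$ is convex and nonnegative, so it vanishes at $\alpha$.
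\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
\textbf{Step 1.} We show that $\nu$ is quasi-monomial. Apply (D) to $\fa_\bullet(\nu)$ at the center of $\nu$. If the center is not closed, this means applying (D) on the geometric generic fiber of a map $X\to\A^d$ that is dominant and generically finite on the closure of the center, and restricting to $K(X)$. After scaling, we get a quasi-monomial $\nu'\ge\nu$ with the same center and $A(\nu')\le A(\nu)$.

As in \cite[Lemma 2.7]{Kim26}, put $\nu''(\sum f_\chi):=\min\nu'(f_\chi)$. This is the restriction, along the action map, of the Gauss extension of $\nu'$ to $\T\times X$. So $\nu''\ge\nu$ is invariant and quasi-monomial, with the same center as $\nu$. Every $m$-basis type divisor satisfies $\nu''(D)=\nu'(D)\le A(\nu')/\delta_m$. Thus $S(\nu'')\le A(\nu)/\delta=S(\nu)$, and Lemma \ref{absorb}(2) gives $\nu=\nu''$.

\smallskip

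\noindent\textbf{Step 2.} We construct a pair whose lc places form one simplicial cone around $\nu$. Apply Lemma \ref{complement} with $g=1$, and write $\Gamma=\frac1q\dv f$ near $x$. Then $(X,\Delta+\fa_{\nu(f)}(\nu)^{1/q})$ is invariant, is lc near $x$, and has $\nu$ as an lc place. Take an equivariant log resolution and blow up strata. We get an equivariant model $\pi:(Y,E_1+\dots+E_r)\to X$ such that $\bigcap E_i$ is irreducible and $\nu=\nu_\alpha$, where the coordinates of $\alpha$ are $\Q$-linearly independent.

The sections of a linearized very ample line bundle are spanned by eigenvectors. So there is an invariant ample divisor $H\ge0$ on $Y$ not containing $\bigcap E_i$. Choose a homogeneous $g\neq0$ with $\pi^*\dv g\ge H+\sum E_i$. Take $\Gamma$ from Lemma \ref{complement} for this $g$, and shrink $X$ so that $(X,\Delta+\Gamma)$ is lc. The function $A_{X,\Delta+\Gamma}(\nu_\beta)$ is linear and nonnegative near $\alpha$, so it vanishes near $\alpha$.

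Choose a projective regular subdivision of $\R^r_{\ge0}$ such that the cone containing $\alpha$ consists of lc places and has its rays in $\R^r_{>0}$. Let $\tau:Y_1\to Y$ be the associated toroidal modification, and put $\pi_1:=\pi\tau$. Let $F=F_1+\dots+F_r$ correspond to this cone. Then $\bigcap F_i$ is irreducible. Take a $\tau$-ample toroidal divisor, and subtract the pullback of a combination of the $E_i$ to make its coefficients along $F$ zero. The result $P$ is effective, by convexity of its support function. So $L:=\tau^*H+\eta P$ is ample for small $\eta>0$, is supported in $\pi_1^*\Gamma$, and contains no $F_i$.

Write $\pi_1^*\Gamma=\sum A(F_i)F_i+G$ and
$$K_{Y_1}+B+G=\pi_1^*(K_X+\Delta+\Gamma).$$
Here $B$ has snc support, with coefficient $1$ along $F$ and smaller coefficients elsewhere. Also $G\ge0$ and $\Supp G\supseteq\Supp L$. By log canonicity, $G$ contains no stratum of $F$. For rational $0<\eta_2\ll\eta_1\ll1$, the divisor $L_1:=\eta_1L+\eta_2G$ is ample, and $G_1:=G-L_1$ satisfies $0\le G_1\le(1-\eta_2)G$. Therefore $(Y_1,B+G_1)$ is sub-lc, and its lc places are exactly those of $(Y_1,F)$. Add a general effective $\Q$-divisor in the class of $L_1$ and push forward. We get an lc pair $(X,\Delta+\Gamma_1)$, with $\Gamma_1\ge0$, that has exactly these lc places.

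If $r=1$, extract $F_1$ by (A) and pass to the ample model of $-F_1$. Since $F_1$ is the only lc place, this shows that every divisorial minimizer is of plt type.

\smallskip

\noindent\textbf{Step 3.} We prove finite generation. Take a log resolution of $(X,\Delta+\Gamma_1)$ over $Y_1$ that is an isomorphism at the generic points of the strata of $F$. Give the exceptional divisors over $X$ other than the $F_i$ a coefficient slightly less than $1$, and keep the other crepant coefficients. The usual MMP over $X$ contracts exactly those divisors and is an isomorphism away from them. This gives a $\Q$-factorial dlt modification $Y'$ that extracts only components of $F$ and agrees with $Y_1$ at the generic points of the strata.

Let $H'\ge0$ be an ample divisor on $Y'$ containing no stratum, and let $H_1$ be its strict transform on $Y_1$. For small $\eta>0$, take a general effective $L_2\sim_\Q L_1-\eta H_1$. The pair $(Y_1,B+G_1+L_2+\eta H_1)$ is sub-lc, is crepant over $X$, and still has the lc places of $(Y_1,F)$. Let $D$ be the pushforward of $B+G_1+L_2$ to $Y'$. Then $D\ge0$, the pair $(Y',D)$ is dlt, and $-(K_{Y'}+D)\sim_{\Q,X}\eta H'$ is ample. Its lc centers correspond to the strata of $F$, so the components of $\floor D$ have irreducible intersection.

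By (E), the sheaf of algebras $\gr_\nu\cO_X$ is of finite type near $x$. Return to the original $X$. Translation by $\T$ gives the same property on an invariant open neighborhood of $x$, and hence on an invariant affine one $U$.

\smallskip

\noindent\textbf{Step 4.} We show that $\nu_\beta$ is a minimizer for all $\beta$ near $\alpha$. We may assume $X=U$. Choose homogeneous $f_1,\dots,f_s$ whose initial forms generate $\gr_\nu R$. For every $m$, there is a basis compatible with $\nu$ consisting of monomials in the $f_j$. Let $D_m$ be its basis type divisor. On a neighborhood of $\alpha$, all $\nu_\beta(f_j)$ are linear in $\beta$. The functions
$$\beta\longmapsto A(\nu_\beta)-\delta_m\nu_\beta(D_m)$$
are linear and nonnegative on this fixed neighborhood, and they tend to $0$ at $\alpha$. Hence they tend to $0$ at every point of it. Since $\nu_\beta(D_m)\le S_m(\nu_\beta)$, we get $A(\nu_\beta)\le\delta S(\nu_\beta)$. The $\nu_\beta$ are invariant, so they are minimizers. Those with $\beta$ rational are divisorial, and they are of plt type by Step 2.
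\end{proof}

\subsection{An extension lemma}
To algebraize a formal minimizer, we need to lift functions from a slice while nearly keeping their order of vanishing. The proof adapts the argument for deformation invariance of log plurigenera in \cite[Section 4]{HMX13}.

\begin{lemma}\label{extension}
Let $V$ be an affine variety \'etale over $X\times\A^d$, and let $\Delta_V$ be the pullback of $\Delta$. Let $W$ be the fiber over $0\in\A^d$, and let $b\in W$ be a closed point. Suppose that $(V,\Delta_V+\fc^{1/N})$ is lc and has a log resolution $\pi:(Y,\Sigma)\to V$ such that $Y$ and all strata of $\Sigma$ are smooth over $\A^d$. Here $\Sigma$ contains the exceptional locus and the preimages of $\Supp\Delta_V$ and $V(\fc)$.

Let $E\le\Sigma$ be a sum of lc places, each of log discrepancy $a$ for $(V,\Delta_V)$. Let $\fb_\lambda\subseteq\cO_V$ be the ideal of functions of order at least $\lambda$ along $E$. If $g\in\cO(W)$ has order at least $p$ along $E\cap\pi^{-1}(W)$, then $g\in\fb_{p-a}\cO_{W,b}$.
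\end{lemma}

\begin{proof}
We may pass to \'etale neighborhoods of $b$, and assume that $W$ is irreducible and $g\ne0$. Let $H$ be the pullback of the coordinate hyperplanes of $\A^d$. Take a general $f\in\fc$ and a small rational $\varepsilon>0$, and write
$$K_Y+\Theta^+-\Theta^-=\pi^*\Bigl(K_V+\Delta_V+\frac{1-\varepsilon}{N}\dv f\Bigr),$$
where $\Theta^\pm\ge0$ have no common component. Then $\floor{\Theta^+}=0$, $E\subseteq\Supp\Theta^+$, and $\Theta^-$ is exceptional. These divisors have snc support together with $H$. Blowing up strata as in \cite[Proposition 2.36]{KM98}, we make the components of $\Theta^+$ disjoint.

Put $W_0:=\pi^{-1}(W)$. By Stein factorization, after an \'etale base change every component $F$ of $\Theta^+$ has a nonempty connected fiber over $b$. After shrinking, the smooth divisor $F\cap W_0$ is then irreducible. Define
$$G:=\sum_F\ord_{F\cap W_0}(g)\,F\ge pE,\qquad\Phi:=\Theta^+-\eta G,\qquad M:=\Theta^--\eta G,$$
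where $\eta>0$ is rational and so small that $\Phi\geq0$ and $\Supp\Phi=\Supp\Theta^+$. We have $K_Y+\Phi\sim_{\Q,V}M$. The pair $(W_0,\Psi_0:=\Phi|_{W_0})$ is terminal. The divisor $M|_{W_0}+\eta\dv g$ is effective and shares no component with $\Psi_0$.

Run a $(K_Y+\Phi)$-MMP $Y=Y_0\dashrightarrow\dots\dashrightarrow Y_e$ over $V$. As $H$ comes from $V$, it is also an MMP for the dlt pair $(Y,\Phi+H)$. So the preimage $W_i\subseteq Y_i$ of $W$ is a normal lc center birational to $W_0$. Adjunction gives $(K_{Y_i}+\Phi_i+H)|_{W_i}=K_{W_i}+\Psi_i$ with $\Psi_i\ge0$, and the discrepancies of $(W_i,\Psi_i)$ do not decrease with $i$. Since $(W_0,\Psi_0)$ is terminal, $W_0\dashrightarrow W_i$ extracts no divisor, and $\Psi_i$ is at most the pushforward of $\Psi_0$.

We claim that equality holds. Assume it for $i$. Then $M_i|_{W_i}$ is the pushforward of $M|_{W_0}$. So $M_i|_{W_i}+\eta\dv g$ is effective and shares no component with $\Psi_i$. A contracted curve that meets $W_i$ lies in $W_i$ and is $M_i$-negative, so it lies in the support of this divisor. The next step is therefore an isomorphism at the generic points of $\Psi_i$, which proves the claim by induction.

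It follows that $g^{l\eta}$ is a section of $lM_e|_{W_e}$ for sufficiently divisible $l$. Kawamata--Viehweg vanishing gives $H^j(Y_e,lM_e)=0$ for $j>0$. As $Y_e$ is Cohen--Macaulay, the coordinates of $\A^d$ form a regular sequence along $W_e$ and generate its ideal. By the Koszul complex, $g^{l\eta}$ lifts to
$$H^0(Y_e,lM_e)=H^0(Y,lM)\subseteq\fb_{l\eta p}.$$
Put $q:=l\eta$. Since $(W,\Delta_V|_W)$ is klt, the restriction theorem gives, near $b$,
$$g\in\cJ\bigl(W,\Delta_V|_W,(\fb_{qp}\cO_W)^{1/q}\bigr)\subseteq\cJ\bigl(V,\Delta_V,\fb_{qp}^{1/q}\bigr)\cO_W\subseteq\fb_{p-a}\cO_W.$$
This proves the lemma.
\end{proof}

\subsection{Generic limit and algebraization}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Corollary \ref{etale} and Theorem \ref{main}(2), it suffices to find an equivariant \'etale neighborhood and $\nu'\in\Val^\T_{X',\ni x'}$ with $A(\nu')=1$ and $S(\nu')\ge1/\delta$.

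\smallskip

\noindent\textbf{Step 1.} We choose a minimizing sequence. Take an $i$-basis type divisor $D_i$ with $\lct_x(D_i)\le\delta_i+1/i$, and a divisor $F_i$ computing this threshold. Put $\nu_i:=\ord_{F_i}/A(F_i)$. It is invariant, and $S_i(\nu_i)\ge1/\lct_x(D_i)$. So $S(\nu_i)\to1/\delta$ by Theorem \ref{uniform}.

Near $x$, extract $F_i$ by (A) and run a $(-F_i)$-MMP, which does not contract $F_i$. On the resulting model $\rho:Y\to X$, the pair $(Y,\rho_*^{-1}\Delta\vee F_i)$ is lc, and its log canonical class over $X$ is $A(F_i)F_i$. By (C), there are an integer $N$ independent of $i$ and $f_i\in R$ such that $(X,\Delta+\frac1N\dv f_i)$ is lc near $x$ and $\nu_i(f_i)=N$. Hence
\begin{equation}\label{bounded}
\lct_x(\fa_{Nq}(\nu_i))=\frac1{Nq}\qquad\text{for all }i,q\ge1.
\end{equation}

\smallskip

\noindent\textbf{Step 2.} We take a generic limit. As in \cite{Kim26}, choose a countable algebraically closed $k_0\subseteq k$ over which $X$, $\Delta$, $x$, the action, and all $\fq_m$ are defined. For $p,c\in\Z_{>0}$, regard $(\fa_p(\nu_i)+\fm^c)/\fm^c$ as a point of a Grassmannian of $R/\fm^c$. Fix a nonprincipal ultrafilter on the indices $i$. These sequences define points over the ultrapower of $k$, whose coordinates generate a countable extension of $k_0$. Since $k$ is uncountable, this extension embeds in $k$ over $k_0$.

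We obtain subspaces $I_{p,c}\subseteq R/\fm^c$. Any finitely many of them satisfy a given $k_0$-constructible condition exactly when the corresponding subspaces for $\nu_i$ do so for almost all $i$. Thus the $I_{p,c}$ are homogeneous ideals, they are multiplicative in $p$, and $I_{p,c+1}$ maps onto $I_{p,c}$.

Let $\Lambda$ be the $\fn$-adic completion of $R_0$, and put $\tilde R:=R\otimes_{R_0}\Lambda$ and $\tilde X:=\Spec\tilde R$. This is a normal excellent scheme, and $\tilde X\to X$ is regular. Each $R_\chi$ is a finite $R_0$-module, on which the $\fm$-adic and $\fn$-adic topologies agree by Krull's intersection theorem. So
$$\cF^p:=\bigoplus_\chi\varprojlim_c(I_{p,c})_\chi\subseteq\tilde R$$
is a graded sequence of homogeneous ideals, and $\cF^p$ has image $I_{p,c}$ modulo $\fm^c$.

Log resolutions of $\tilde X$ exist by \cite{Tem08}. To define log discrepancies, fix a log resolution $(X_1,\Delta_1)$ of $(X,\Delta)$ with crepant boundary. On a model over $X_1\times_X\tilde X$, use the pullback of $\Delta_1$ and the relative canonical divisor. The latter is defined by the Fitting ideal of the relative differentials, so it commutes with base change.

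On $\tilde X$ we have $\lct_x(\cF^p)=\lim_c\lct_x(\cF^p+\fm^c)$. Indeed, a divisor computing the left side is a limit of monomial valuations centered at a closed point over $x$. The thresholds of $\fm$-primary ideals agree on $X$ and $\tilde X$, and they are constructible in families. So \eqref{sum} and \eqref{bounded} give $\lct_x(\cF^{Nq})=1/(Nq)$ for all $q$.

\smallskip

\noindent\textbf{Step 3.} We find a formal minimizer. Put $\fc:=\cF^N$. Let $\mathcal D$ be the set of monomial lc places of $(\tilde X,\Delta+\fc^{1/N})$ on a log resolution that have $A=1$ and whose center specializes to $x$. It is a finite union of closed simplices. Consider the closed subsets
$$\mathcal D_q:=\{\nu\in\mathcal D\mid\nu(\cF^{Nq})\ge Nq\}.$$
A normalized divisorial valuation $\nu$ computing $\lct_x(\cF^{Nq})$ satisfies $Nq=\nu(\cF^{Nq})\le q\nu(\fc)\le Nq$, so it lies in $\mathcal D_q$. Also $\mathcal D_{qq'}\subseteq\mathcal D_q$. By compactness there is $\tilde\nu\in\bigcap_q\mathcal D_q$, and then $\cF^p\subseteq\fa_p(\tilde\nu)$ for all $p$.

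Define $S_m(\tilde\nu)$ using $\tilde R/\fq_m\tilde R=R/\fq_m$. For fixed $m$ and almost all $i$, the images of $\cF^p$ and $\fa_p(\nu_i)$ in $R/\fq_m$ have equal dimension for every $p$; only finitely many $p$ matter, by \eqref{izumi}. Replacing the integral in $S_m$ by a sum over integers costs $O(1/m)$. So Theorem \ref{uniform} gives
\begin{equation}\label{formal}
S_m(\tilde\nu)\ge1/\delta-O(1/m).
\end{equation}
If $R_0=k$, then $\tilde X=X$ and we are done. This covers log Fano cones.

\smallskip

\noindent\textbf{Step 4.} We spread out a resolution. Let $(\tilde Y,\sum\tilde E_j)$ be a log resolution of $(\tilde X,\Delta,\fc)$ over $X_1\times_X\tilde X$. After blowing up strata, $\tilde\nu=\tilde\nu_\alpha$ has positive weights along an irreducible intersection $\tilde E_1\cap\dots\cap\tilde E_r$.

By (F), $\Lambda$ is a filtered colimit of smooth $R_0$-algebras. For such an algebra $\sigma:B\to\Lambda$, put $V:=X\times_Z\Spec B$. Let $V_x$ be the fiber over $x$, and let $b\in V_x$ be the image of $x\in\tilde X$. By \cite[\S8]{EGA}, for $B$ far enough in the system, the following descend to $V$:
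\begin{itemize}
\item the projective morphism $Y\to X_1\times_XV$, the locally principal subschemes $E_j$, and the homogeneous ideal $\fc$;
\item the monomial expressions, in the $E_j$, of $\fc\cO_Y$, of the Fitting ideal, and of the pullbacks of the components of $\Delta_1$;
\item the property that $Y\setminus\bigcup E_j\to V$ is an open immersion;
\item a $k$-point of $\tilde E_1\cap\dots\cap\tilde E_r$ over $x$, which becomes a section $V_x\to E_1\cap\dots\cap E_r$.
\end{itemize}
After localizing $B$, choose $t_1,\dots,t_d\in B$ such that $\Spec B\to Z\times\A^d$ is \'etale. Subtracting elements of $R_0$, we may assume $\sigma(t_i)\in\fn^2\Lambda$. Then $\widehat\cO_{V,b}=\widehat\cO_{X,x}[[t]]$, and the formal slice given by $\sigma$ is cut out by $\tau_i:=t_i-\sigma(t_i)$.

Let $y\in Y$ be a closed point over $b$. It is a point of $\tilde Y$, so it lies in the closure of $Y\setminus\bigcup E_j$, and $\dim\cO_{Y,y}\ge n+d$. On the other hand, $\widehat\cO_{Y,y}/(\tau)=\widehat\cO_{\tilde Y,y}$ is regular of dimension $n$. So $Y$ is smooth at $y$, and the $\tau_i$ and the equations of the $E_j$ through $y$ are part of a regular system of parameters. This remains true if we change the $\tau_i$ modulo $\fm_b^2$.

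Shrink $V$ around $b$. By properness, we may assume that $(Y,\sum E_j)$ is a log resolution of $(V,\Delta_V+\fc^{1/N})$ whose strata are smooth over $\A^d$. Its discrepancies are those on $\tilde Y$, so we may assume that this pair is lc. We may also assume that $V_x$ is irreducible.

\smallskip

\noindent\textbf{Step 5.} We lift functions from the formal slice. Fix a primitive $\beta\in\Z^r_{>0}$, and put $a:=A(\tilde\nu_\beta)$. Let $\mathcal I_\lambda\subseteq\cO_Y$ be generated by the monomials of $\beta$-weight at least $\lambda$ in the equations of $E_1,\dots,E_r$. Let $\fb_{\beta,\lambda}\subseteq\cO_V$ consist of the functions whose pullback lies in $\mathcal I_\lambda$. We claim that, for all $p\ge1$ and $c\ge2$,
\begin{equation}\label{lift}
\fa_p(\tilde\nu_\beta)\subseteq\sigma(\fb_{\beta,p-a})\,\widehat\cO_{X,x}+\fm^c\widehat\cO_{X,x}.
\end{equation}

Let $g\in\fa_p(\tilde\nu_\beta)$, so that $g\cO_{\tilde Y}\subseteq\mathcal I_p\cO_{\tilde Y}$. The function $g$ and this inclusion descend to a further smooth $R_0$-algebra $B'$ with $B\to B'\to\Lambda$. By smoothness, there are an \'etale neighborhood $Z'$ of $\fn$ and a map $B'\to\cO(Z')$ that agrees with $B'\to\Lambda$ modulo $\fn^c$ at the marked point. Let $\sigma'$ be its restriction to $B$, and let $g'$ be the image of the descended function.

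Near the point over $b$, the section $\sigma'$ is the slice of $V\times_ZZ'$ cut out by the functions $t_i-\sigma'(t_i)$. These agree with $\tau_i$ modulo $\fm_b^2$, so Step 4 gives the smoothness required in Lemma \ref{extension}. Apply that lemma to $g'$, after a toroidal modification that extracts the divisor of weight $\beta$. It shows that $g'$ lies in the ideal generated by $\sigma'(\fb_{\beta,p-a})$ at the marked point. Since $g'\equiv g$ and $\sigma'\equiv\sigma$ modulo $\fm^c$, we get \eqref{lift}.

\smallskip

\noindent\textbf{Step 6.} We move to a very general slice. For $\beta,p,m$ as above, put
$$\mathcal M:=\cO_V/(\fb_{\beta,p-a}+\fq_m\cO_V).$$
Let $e$ be the sum of the generic ranks on $V_x$ of the sheaves $\fm^j\mathcal M/\fm^{j+1}\mathcal M$. The map $k[[\tau]]\to\widehat\cO_{V_x,b}$ is an isomorphism. So $\widehat{\mathcal M}_b$ is a finite $k[[\tau]]$-module of rank $e$, and \eqref{lift} gives
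\begin{equation}\label{length}
\ell\bigl(\tilde R/(\fa_p(\tilde\nu_\beta)+\fq_m\tilde R)\bigr)\ge\ell\bigl(\widehat{\mathcal M}_b/(\tau)\bigr)\ge e.
\end{equation}
At a general closed point $z\in V_x$, those sheaves are locally free, and so $\ell(\mathcal M_z/(t-t(z)))=e$. Since $k$ is uncountable, one point $z$ works for all $(\beta,p,m)$.

The component through $z$ of the fiber of $t:X\times_Z\Spec B\to\A^d$ is an equivariant \'etale neighborhood $X'=\Spec R'$, with $x':=z$. Near $x'$, the model $Y$ restricts to a log resolution of $X'$ with the same discrepancies. By the section in Step 4, some component of $E_1\cap\dots\cap E_r$ on this resolution meets the fiber over $x'$. Let $\nu'_\beta$ be the monomial valuations along it. They are lc places of $(X',\Delta'+(\fc R')^{1/N})$, hence invariant, and $A(\nu'_\alpha)=1$.

Near $x'$, the ideal $\fb_{\beta,p-a}$ restricts into $\fa_{p-a}(\nu'_\beta)$. Thus \eqref{length} gives
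$$\ell\bigl(R'/(\fa_{p-a}(\nu'_\beta)+\fq_mR')\bigr)\le\ell\bigl(\tilde R/(\fa_p(\tilde\nu_\beta)+\fq_m\tilde R)\bigr).$$
It follows that $S_m(\nu'_\beta)\ge S_m(\tilde\nu_\beta)-O(1/m)$ for each fixed $\beta$. By homogeneity, this holds for all $\beta\in\Q^r_{>0}$. Given $\varepsilon>0$, choose a rational $\beta$ with $\alpha\le\beta\le(1+\varepsilon)\alpha$. Then \eqref{formal} yields
$$(1+\varepsilon)S(\nu'_\alpha)\ge S(\nu'_\beta)\ge1/\delta.$$
Letting $\varepsilon\to0$ shows that $\nu':=\nu'_\alpha$ is the required valuation.
\end{proof}

\section{Countable fields and questions}\label{sec:q}
The remark \cite[Remark 3.7]{Kim26} raises the following problem.

\begin{question}
Does $\delta(X,\Delta;\nu_0)$ have a minimizer on every log Fano cone singularity when $k$ is countable?
\end{question}

The answer is no. In the example below, any minimizer would yield one attached to a point of a conic. We choose $\nu_0$ so that every $k$-point of the conic is special.

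\begin{example}\label{example}
Let $k$ be countable. Put $B:=k[x_1,x_2,x_3]$ and $R:=B[u,v]$, graded by $\deg x_j=1$ and $\deg u=\deg v=6$. Let $\wt$ be the valuation given by this grading, and let $\Delta=\frac12(x_1x_2=x_3^2)$. Enumerate the closed points $p_1,p_2,\dots$ of the conic $Q=(x_1x_2=x_3^2)\subseteq\mathbb P^2$. Let $l_i$ be an equation of the tangent line at $p_i$. Thus $l_i(p_j)\ne0$ for $j\ne i$.

We use key polynomials (cf.\ \cite{Mac36} and \cite[Chapter 2]{FJ04}). Choose distinct primes $n_i\ge2^i$, and put
$$e_1:=1,\quad e_{i+1}:=n_{i+1}e_i+1,\quad\gamma_0:=1,\quad\gamma_i:=e_i/n_i,\quad D_i:=n_1\cdots n_{i-1}.$$
Define
$$\phi_0:=u,\qquad\phi_1:=v,\qquad\phi_{i+1}:=l_i\phi_i^{n_i}-b_iu^{e_i}.$$
Here $b_i$ is a power of a linear form that vanishes at $p_i$ and is not proportional to $l_i$. Its exponent is chosen to make $\phi_{i+1}$ homogeneous. The exponents are positive, since $\deg b_1=6n_1-5\geq7$ and $\deg b_{i+1}=n_{i+1}\deg b_i-5$.

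Let $K$ be the fraction field of $B$. Call $\phi_0^{j_0}\cdots\phi_i^{j_i}$ \emph{$i$-standard} if $j_s<n_s$ for $1\le s<i$, and give it weight $\sum j_s\gamma_s$. As a polynomial in $v$, $\phi_i$ has degree $D_i$, and its leading coefficient is a monomial in $l_1,\dots,l_{i-1}$. So the $i$-standard monomials form a $K$-basis of $K[u,v]$. Let $w_i(f)$ be the least weight in the expansion of $f$. Since $\gamma_{s+1}>n_s\gamma_s=e_s$, this defines a multiplicative filtration with graded ring
\begin{equation}\label{graded}
K[\Phi_0,\dots,\Phi_i]/(l_s\Phi_s^{n_s}-b_s\Phi_0^{e_s}\mid1\le s<i).
\end{equation}
The $i$-standard monomials not involving $\Phi_i$ have distinct weights, and a product of two is a nonzero multiple of a third. So \eqref{graded} is a domain, and $w_i$ is a valuation. It is invariant because the $\phi_s$ are homogeneous.

For $s\ge2$, put $r_s:=e_s/(e_s-1)=\gamma_s/e_{s-1}$ and $\kappa_s:=\prod_{j\ge s}r_j$. Comparing values on standard monomials gives $w_i\le w_{i+1}\le r_{i+1}w_i$. As $e_{j+1}>2e_j$, we have
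\begin{equation}\label{kappa}
\kappa_2<2,\qquad\kappa_{s+1}<r_s.
\end{equation}
Hence $w:=\lim w_i$ is an invariant valuation with $w_i\le w\le\kappa_{i+1}w_i$. For homogeneous $f$, we have $w(f)\le\deg f$. Define the invariant valuation $\nu_0$ by
$$\nu_0(f):=\deg f+w(f)/100\qquad\text{for homogeneous }f\ne0.$$
Then $\wt\le\nu_0\le1.01\wt$, so $\nu_0$ is centered at the origin.

Define $\nu_{0,i}$ in the same way from $w_i$. It is monomial on $B[u,\phi_i]$. The Jacobian of $(x_1,x_2,x_3,u,\phi_i)$ is $\prod_{1\le s<i}n_sl_s\phi_s^{n_s-1}$. So the ramification formula gives
$$A_{\A^5}(\nu_{0,i})=15+\frac1{100}\Bigl(1+\gamma_i-\sum_{s=1}^{i-1}(n_s-1)\gamma_s\Bigr)=15+\frac1{100}\Bigl(1+\sum_{s=1}^i\frac1{n_s}\Bigr).$$
By lower semicontinuity of log discrepancies, $A(\nu_0)<\infty$.
\end{example}

Let $G:=\mathrm{SO}(x_1x_2-x_3^2)$ act on $R$, fixing $u$ and $v$. It preserves $\Delta$ and the grading, and it is transitive on $Q$. For a valuation $\mu$ on $B$, let $\bar\mu$ be its Gauss extension to $R$ with $\bar\mu(u)=\bar\mu(v)=0$. We regard a valuation on $\mathbb P^2$ as an invariant valuation on $B$, by evaluating it on the divisors of homogeneous polynomials.

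\begin{lemma}\label{jump}
In Example \ref{example}, let $\mu$ be a divisorial valuation on $\mathbb P^2$ centered at $p_i$. Then $S(g\bar\mu)>S(\bar\mu)$ for some $g\in G(k)$.
\end{lemma}

\begin{proof}
Scale $\mu$ to have value group $\Z$. Let $\fp\subseteq B$ be the ideal of $p_i$, and put $O:=B_\fp$ and $\theta_j:=\ell(O/\fa_j(\mu)O)$. We have $\fp^j\subseteq\fa_j(\mu)$. By Izumi's inequality, $\theta_j\ge c'j^2$ for a fixed $c'>0$.

Let $\rho_s(\lambda)$ and $\rho(\lambda)$ be the $K$-codimensions of the valuation ideals of $w_s$ and $w$ in $K[u,v]$. Counting standard monomials and using $w_s\le w\le\kappa_{s+1}w_s$ for all $s$, we get
\begin{equation}\label{rho}
\rho_i(\lambda)\sim\frac{D_i}{2\gamma_i}\lambda^2,\qquad\rho(\lambda)\sim\frac{D_i}{2\gamma_ir_{i+1}\kappa_{i+2}}\lambda^2\qquad(\lambda\to\infty).
\end{equation}
Put
$$h_g(d,\lambda,j):=\dim_k\bigl(R/(\fa_\lambda(w)+\fa_j(g\mu)R)\bigr)_d,\qquad L:=n_1\lambda.$$
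The $B$-module $R/\fa_\lambda(w)$ is generated by the $u^av^b$ with $a+b\le L$. We prove two estimates for $d\ge j+7L$.

\smallskip

First, for general $g$,
\begin{equation}\label{upper}
h_g(d,\lambda,j)\le\rho(\lambda)\theta_j.
\end{equation}
Indeed, $f:=\prod_sl_s^{\floor{L/D_{s+1}}}$ has degree at most $L$. Use the relations $l_s\phi_s^{n_s}=\phi_{s+1}+b_su^{e_s}$ successively. They express each $fu^av^b$ with $b\le L$ as a $B$-linear combination of monomials $\prod\phi_s^{j_s}$ with $j_s<n_s$ for all $s\ge1$. Exactly $\rho(\lambda)$ such monomials have weight less than $\lambda$. For general $g$, the form $f$ does not vanish at $gp_i$, so it is a nonzerodivisor on $B/\fa_j(g\mu)$. The graded pieces of this ring have dimension at most $\theta_j$, with equality in degrees at least $j$. So every element of degree at least $j+L$ in it is divisible by $f$. Since the generators $u^av^b$ have degree at most $6L$, \eqref{upper} follows.

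\smallskip

Second,
\begin{equation}\label{lower}
h_1(d,\lambda,j)\ge\rho_i(\lambda/\kappa_{i+2}-j)\,\theta_j.
\end{equation}
Let $x_0\notin\fp$ be a linear form in $B$. The module $M:=R/(\fa_\lambda(w)+\fa_j(\mu)R)$ is generated over $k[x_0]$ in degrees at most $j+6L$. So $\dim M_d$ is at least its rank, which is $\ell_O(M_\fp)$.

We now work in $O[u,v]$, where $l_1,\dots,l_{i-1}$ are units. The $i$-standard monomials form an $O$-basis, so $O[u,v]/\fa_{\lambda'}(w_i)$ is free of rank $\rho_i(\lambda')$. Moreover,
$$O[\Phi_0,\dots,\Phi_{i+1}]/(l_s\Phi_s^{n_s}-b_s\Phi_0^{e_s}\mid1\le s\le i)$$
is free over $O[\Phi_0,\Phi_i]/(l_i\Phi_i^{n_i}-b_i\Phi_0^{e_i})$. The latter is $O$-torsion-free, as $l_i$ and $b_i$ are coprime. So the displayed ring embeds in the graded ring \eqref{graded} of $w_{i+1}$. Write an element of $O[u,v]$ as a polynomial in $\phi_0,\dots,\phi_{i+1}$ whose least weight is as large as possible. Its initial part is nonzero in the displayed ring, since otherwise the defining relations would raise that weight. Therefore each valuation ideal of $w_{i+1}$ in $O[u,v]$ is generated by monomials in $\phi_0,\dots,\phi_{i+1}$.

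We have $\phi_{i+1}\in\fp R$ and $w_{i+1}(\phi_{i+1})-w_i(\phi_{i+1})\le1$. Separating the monomials divisible by $\phi_{i+1}^j$ from the others gives
$$\fa_\lambda(w)\subseteq\fa_{\lambda/\kappa_{i+2}}(w_{i+1})\subseteq\fa_{\lambda/\kappa_{i+2}-j}(w_i)+\fp^jO[u,v].$$
This proves \eqref{lower}.

\smallskip

By the definition of $\nu_0$,
$$S_m(g\bar\mu)-S_m(\bar\mu)=c_m\sum_{d<m}\sum_{j\ge1}(h_1-h_g)\bigl(d,100(m-d),j\bigr).$$
By \eqref{izumi}, only $j=O(m)$ contribute. Each $h_g$ is upper semicontinuous in $g$. So for a general $g=g_m\in G(k)$, all terms are nonnegative and \eqref{upper} holds wherever it applies.

Fix $0<\eta'\ll\eta\ll1$, and consider the terms with $\lambda=100(m-d)\in[\eta m,2\eta m]$ and $j\in[\eta'm,2\eta'm]$. They satisfy $d\ge j+7L$. Since $\kappa_{i+2}<r_{i+1}$ by \eqref{kappa}, the estimates \eqref{rho}--\eqref{lower} bound each of them below by a fixed positive multiple of $m^4$, for $m\gg0$. Their number is at least a fixed positive multiple of $m^2$, and $c_m=c_1m^{-6}$. So $S_m(g_m\bar\mu)-S_m(\bar\mu)$ is bounded below by a positive constant for $m\gg0$. As $A(g_m\bar\mu)=A(\bar\mu)$, Theorem \ref{uniform} gives $S(g_m\bar\mu)>S(\bar\mu)$ for $m\gg0$.
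\end{proof}

\begin{proof}[Proof of Theorem \ref{countable}]
Take $\nu_0$ from Example \ref{example}, and suppose that a minimizer exists. By Theorem \ref{main}(2), there is a divisorial minimizer $\nu$. Put $s:=\frac{5}{6A(\nu_0)}S$. Thus $s(\nu)$ is the limit of the average of $\nu(f)/m$ over a compatible basis of $R/\fq_m$. Let $\vartheta:=\max s/A$.

Define $s^0$ in the same way, with $\wt$ in place of $\nu_0$. From $\wt\le\nu_0\le1.01\wt$ we get
$$1.01^{-6}s^0\le s\le1.01^5s^0.$$
Let $\mu_1,\mu_2$ be the monomial valuations on $B$ with weights $(2,0,1)$ and $(0,2,1)$. Then $A(\bar\mu_1)=A(\bar\mu_2)=2$ and $s^0(\bar\mu_1)=1/2$. Hence
\begin{equation}\label{theta}
\vartheta\ge1.01^{-6}/4>1.01^5/6.
\end{equation}

\smallskip

\noindent\textbf{Step 1.} We reduce to a Gauss extension. The restriction $\mu:=\nu|_K$ is divisorial or trivial. For homogeneous $f\in R$ of degree $d>0$, we claim that
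\begin{equation}\label{gauss}
\nu(f)\le\bar\mu(f)+\frac d6\bigl(A(\nu)-A(\bar\mu)\bigr).
\end{equation}
Suppose that $\mu$ is a multiple of $\ord_F$, with $F$ on a smooth model $Y$ of $\Spec B$. Divide $f$ by the largest possible power of a uniformizer of $F$. The quotient $f_1$ restricts to a nonzero polynomial of degree at most $d/6$ on $\A^2_{k(F)}$. By inversion of adjunction, $(Y\times\A^2,F\times\A^2+\frac6d\dv f_1)$ is lc over the generic point of $F$. So
$$\tfrac6d\nu(f_1)\le A_{Y\times\A^2,F\times\A^2}(\nu)=A(\nu)-A(\bar\mu),$$
which is \eqref{gauss}. If $\mu$ is trivial, argue directly on $\A^2_K$.

The members of a homogeneous basis of $R/\fq_m$ have degree less than $m$. Therefore
$$\vartheta A(\nu)=s(\nu)\le s(\bar\mu)+\tfrac16\bigl(A(\nu)-A(\bar\mu)\bigr).$$
We have $s(\bar\mu)\le\vartheta A(\bar\mu)$, $A(\nu)\ge A(\bar\mu)$, and $\vartheta>1/6$. So $A(\nu)=A(\bar\mu)$, and $\bar\mu$ is a minimizer.

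\smallskip

\noindent\textbf{Step 2.} We reduce to a valuation on $\mathbb P^2$. On homogeneous elements of $B$, write $\mu=c\ord_0+\mu'$, where $c\ge0$ and $\mu'$ is a divisorial or trivial valuation on $\mathbb P^2$. The function $A$ is additive for this decomposition. The function $s$ is subadditive, because $\bar\mu$ has compatible bases consisting of elements $hu^av^b$ with $h\in B$ homogeneous. So $\bar\mu'$ is a minimizer if it is nontrivial. If it is trivial, apply the same argument to the identity $2\ord_0=\mu_1+\mu_2$ on monomials. It shows that $\bar\mu_1$ is a minimizer. In either case, we may assume that $\mu$ is a divisorial valuation on $\mathbb P^2$.

\smallskip

\noindent\textbf{Step 3.} We locate the center. Among the monomials of $R$ of degree less than $m$, the average degree in $x_1,x_2,x_3$ is asymptotic to $m/2$. So $s^0(\bar\mu)=\frac12S(\cO_{\mathbb P^2}(1);\mu)$, in terms of the global $S$-invariant of \cite{BJ20}. As $\mathbb P^2$ is K-semistable, $s^0(\bar\mu)\le A_{\mathbb P^2}(\mu)/6$.

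If the center of $\mu$ is not contained in $Q$, then $A(\bar\mu)=A_{\mathbb P^2}(\mu)$. If $\mu=\ord_Q$, then $s^0(\bar\mu)=1/12$ and $A(\bar\mu)=1/2$. In both cases $s(\bar\mu)/A(\bar\mu)\le1.01^5/6$, contrary to \eqref{theta}. So $\mu$ is centered at some $p_i$. Since $G$ preserves $A$, Lemma \ref{jump} shows that $\bar\mu$ is not a minimizer. This contradiction proves the theorem.
\end{proof}

The valuation $\nu_0$ in Example \ref{example} is not quasi-monomial, and the proof uses the torus action. We do not know the answer to the following.

\begin{question}
Does Theorem \ref{main}(1) hold over countable fields when $\nu_0$ is quasi-monomial? Does it hold over countable fields when $\T$ is trivial?
\end{question}

\end{document}
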